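\documentclass{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\muh}{\widehat{\mu}}
\newcommand{\Ch}{\widehat{C}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Err}{Err}
\DeclareMathOperator{\Surj}{Surj}
\DeclareMathOperator{\Bin}{Binomial}
\DeclareMathOperator{\sign}{sign}

\title{The Jackknife+-after-Bootstrap Is Valid\\ with a Fixed Number of Models}
\author{Claude}
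\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The jackknife+-after-bootstrap (J+aB) of Kim, Xu and Barber turns an ensemble of $B$ models, each fitted to $m$ points resampled from $n$, into a predictive interval. Its assumption-free coverage guarantee of $1-2\alpha$ requires $B$ to be Binomial. We prove that for the ordinary bootstrap, and for subsampling with $m>n/2$, the guarantee holds for every fixed $B$, with no stability condition, inflation or error term. For every $m\ge2$, we show that fixing $B$ lowers the guarantee by at most $O(n^{-2/3}\min\{m,n\}^{-1/3}\log^2 n)$, uniformly in $B$. When $m/n$ is below an absolute constant, the exact guarantee is false, and in the worst case over $\alpha$ this rate is sharp up to the logarithms. When $m=1$, the worst-case coverage is at most $3/4$ at every nontrivial level $\alpha$.
\end{abstract}

\section{Introduction}

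An ensemble built by resampling carries its own validation data, since each training point is left out of some of the resamples. The jackknife+-after-bootstrap (J+aB) of \citet{Kim} uses these out-of-bag predictions to form a jackknife+ interval \citep{Barber} without fitting any further models. Run at level $1-\alpha$, it covers a new response with probability at least $1-2\alpha$, whatever the data distribution, base learner and aggregation rule.

This guarantee has an unusual hypothesis: the number of models $B$ must be drawn from a particular Binomial distribution. An analyst who decides to fit 100 bootstrapped models is not covered by it. The available results for a fixed $B$ assume that the ensemble is stable, widen the interval, and lose an additional term in the coverage.

In this paper we ask whether randomizing $B$ is necessary. The answer depends on the size $m$ of each resample relative to the sample size $n$. We make three contributions.
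\begin{itemize}[nosep]
\item We prove that the unmodified J+aB has coverage at least $1-2\alpha$ for every fixed $B$, when sampling with replacement with $m\ge n$, or without replacement with $m>n/2$.
\item For every $m\geq2$, we prove the same bound up to an error that vanishes as $n\to\infty$, uniformly in $B$, $m$, $\alpha$, the algorithm and the distribution.
\item We construct i.i.d.\ examples in which $1-2\alpha$ fails. They show that the first result needs $m$ of order $n$, that the second needs $m\ge2$, and that the rate in the second is optimal up to a factor of $\log^2n$.
\end{itemize}

\section{Background and related work}

We observe $(X_1,Y_1),\dots,(X_n,Y_n)\in\RR^d\times\RR$, with $n\ge2$, and wish to predict $Y_{n+1}$ from $X_{n+1}$. Throughout,
\[
N=n+1,\qquad [n]=\{1,\dots,n\},\qquad k=\lfloor\alpha N\rfloor .
\]
We take $\alpha\in[1/N,1)$, since for smaller $\alpha$ the interval below is by convention the whole line.

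\subsection{The jackknife+-after-bootstrap}

Let $\Rcal$ be a base regression algorithm, and let $\varphi$ be an aggregation function, which maps a finite and possibly empty list of real numbers to a real number. Draw $B$ independent \emph{bags} $S_1,\dots,S_B$, independently of the data. Each is an ordered list of $m$ indices sampled uniformly from $[n]$, with or without replacement. Let $\muh_b$ be the output of $\Rcal$ on the points listed in $S_b$, and set
\[
\muh_{\varphi\setminus i}(x)=\varphi\big(\muh_b(x):S_b\not\ni i\big),\qquad R_i=|Y_i-\muh_{\varphi\setminus i}(X_i)|.
\]
The J+aB interval is
\begin{equation}\label{eq:interval}
\Ch_{\alpha,n,B}(x)=\Big[q^-_{\alpha,n}\{\muh_{\varphi\setminus i}(x)-R_i\},\ q^+_{\alpha,n}\{\muh_{\varphi\setminus i}(x)+R_i\}\Big],
\end{equation}
where $q^-_{\alpha,n}$ is the $(N-k)$-th largest and $q^+_{\alpha,n}$ the $(N-k)$-th smallest of the $n$ values. Two parameters of the resampling scheme will be useful:
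\[
p=\PP[1\in S_1],\qquad \beta=\PP[2\in S_1\mid 1\in S_1].
\]

\subsection{Related work}

The closest result is Theorem 1 of \citet{Kim}. It gives coverage $1-2\alpha$ for \eqref{eq:interval} when $B\sim\Bin(\widetilde B,\theta)$, where $\theta=(1-1/N)^m$ with replacement and $\theta=1-m/N$ without. Its proof builds on the tournament argument of \citet{Barber}. \citet{Gupta} extend the method to general nested prediction sets, again with a Binomial number of bags.

Results for a fixed $B$ have relied on stability. \citet[Appendix B]{Kim} assume that each out-of-bag prediction is within $\varepsilon$ of its resampling mean with probability at least $1-\delta$. They obtain coverage $1-2\alpha-4\sqrt\delta$ for an interval widened by $2\varepsilon$ on each side. \citet{Soloff} show that bagging a bounded learner makes it stable. Using this, \citet{WWN} prove coverage near $1-\alpha$ for inflated random forest intervals under tail conditions on the response. We know of no earlier version of the $1-2\alpha$ guarantee for fixed $B$ and arbitrary $\Rcal$ and $\varphi$, nor of a counterexample to it.

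More recently, \citet{Gasparin} showed that the jackknife+ statistic is a p*-value in the sense of \citet{Wang}, and derived randomized and merged intervals from this fact. That work treats leave-one-out and $K$-fold constructions.

Our proofs borrow several tools. The first uses the Kneser graph matrix from the proof by \citet{Lovasz} of the Erd\H{o}s--Ko--Rado theorem, together with his idea of taking tensor products of vector representations. The second uses coherent states \citep{Glauber} and almost-orthogonality estimates of Cotlar--Stein type. Our counterexamples are in the tradition of the adversarial algorithms of \citet{Barber} and \citet{Bian}.

\section{Fixing the number of models}\label{sec:fixed}

The proof of \citet{Kim} draws $\widetilde B$ bags from all $N$ points and keeps those that omit the test point. Every point can then play the role of the test point within a single experiment, but the number of bags kept is random. To fix $B$, one would like an experiment in which \emph{every} point is omitted by exactly $B$ independent, uniformly distributed bags.

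Sometimes such an experiment exists. Suppose we sample without replacement and $N-m$ divides $N$. Partition $[N]$ at random into blocks of size $N-m$, and take the complement of each block as a bag. Each point is omitted by exactly one of these bags, and that bag is a uniform subsample of the other $n$ points. Repeating the construction $B$ times gives the desired experiment.

This construction does not carry over to the bootstrap. Out-of-bag sets then have size close to $N/e$, and sets of that size cannot partition $[N]$. Our main observation is that the coverage proof uses only the second moments of the partition, and only through nonnegativity and positive semidefiniteness. A matrix with these properties can exist even when the partition does not. Table~\ref{tab:summary} summarizes what follows from this idea and what happens outside its range.

\begin{table}[t]
\centering
\caption{Worst-case failure probability of the J+aB without stability assumptions.}\label{tab:summary}
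\begin{tabular}{llll}
\toprule
$B$ & Resampling & Failure probability & Source\\
\midrule
Binomial & any $m$ & $\le2\alpha$ & \citet{Kim}\\
fixed & $m\ge n$, with replacement & $\le2\alpha$ & Theorem~\ref{thm:exact}\\
fixed & $m>n/2$, without replacement & $\le2\alpha$ & Theorem~\ref{thm:exact}\\
fixed & $2\le m\le n$ & $\le2\alpha+Cn^{-2/3}m^{-1/3}\log^2n$ & Theorem~\ref{thm:all}\\
fixed & $m\le cn$, suitable $\alpha$ & $\ge2\alpha+cn^{-2/3}m^{-1/3}$ & Theorem~\ref{thm:lower}\\
fixed & $m=1$ & $\ge1/4$ & Theorem~\ref{thm:lower}\\
\bottomrule
\end{tabular}
\end{table}

\section{Theory}

We work under the same two assumptions as \citet{Kim}.

\begin{assumption}\label{a:iid}
The points $(X_1,Y_1),\dots,(X_{n+1},Y_{n+1})$ are i.i.d.
\end{assumption}

\begin{assumption}\label{a:sym}
The maps $\Rcal$ and $\varphi$ are measurable and do not depend on the order of their inputs.\footnote{We take both maps to be deterministic. If $\Rcal$ uses a seed drawn uniformly from a finite set, independently for each bag, then the seed can be regarded as part of the bag and the proofs are unchanged.}
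\end{assumption}

For Theorems~\ref{thm:exact} and~\ref{thm:all}, exchangeability can replace Assumption~\ref{a:iid}. Our first result includes the ordinary bootstrap, $m=n$.

\begin{theorem}\label{thm:exact}
Fix any integer $B\ge1$. Suppose that the bags are drawn (i) with replacement and $m\ge n$, or (ii) without replacement and $n/2<m\le n$. Under Assumptions~\ref{a:iid} and~\ref{a:sym},
\[
\PP\big[Y_{n+1}\in\Ch_{\alpha,n,B}(X_{n+1})\big]\ \ge\ 1-\frac{2\lfloor\alpha(n+1)\rfloor-1}{n+1}\ >\ 1-2\alpha .
\]
\end{theorem}

\begin{proof}[Proof sketch]
Fix the $N$ data points and let $\rho$ be the probability that a uniformly chosen test point has a larger residual than at least $N-k$ training points. We assign a vector to each bag so that the inner products behave like the second moments of the partition in Section~\ref{sec:fixed}. Out-of-bag sets larger than $N/2$ are paired with their complements, and the remaining mass is handled by Kneser graphs.

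Tensor products of $B$ such vectors represent the event above, with test point $u$, by a vector $y_u$. Cauchy--Schwarz gives $\|\sum_uy_u\|^2\ge(N\rho)^2$. On the other hand, $\ip{y_u}{y_v}$ is the probability that the events for $u$ and $v$ both occur, under a coupling in which both runs compare $u$ with $v$ using the same model. At most one of the two points can have the larger residual, and counting gives $\|\sum_uy_u\|^2\le(2k-1)N\rho$. Appendix~\ref{app:exact} contains the complete proof.
\end{proof}

By conditioning, Theorem~\ref{thm:exact} also holds for any random $B$ chosen independently of the data and the bags. For smaller resamples, we have the following bound.

\begin{theorem}\label{thm:all}
There is an absolute constant $C$ such that, for every $B\ge1$, every $m\ge2$ and either sampling scheme, under Assumptions~\ref{a:iid} and~\ref{a:sym},
\[
\PP\big[Y_{n+1}\in\Ch_{\alpha,n,B}(X_{n+1})\big]\ \ge\ 1-2\alpha-\min\left\{\frac{2(1+\log n)}{\beta n},\ \frac{C\log^2n}{n^{2/3}\min\{m,n\}^{1/3}}\right\}.
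\]
\end{theorem}

The first error term is explicit. Without replacement, for example, it is at most $2(1+\log n)/(m-1)$. The second tends to zero even when $m=2$.

\begin{proof}[Proof sketch]
If the number of bags is Poisson, a symmetric experiment exists. We express the fixed-$B$ comparison of two points as an integral of Poisson comparisons over all intensities. Each intensity incurs an error, but only on the range of a certain projection. When $m\ge2$, any two training points can share a bag, and this makes the projections at distant intensities nearly orthogonal. A pairwise estimate gives the first error term, and an estimate for groups of about $(n/m)^{1/3}$ points gives the second. See Appendix~\ref{app:all} for the details.
\end{proof}

It is natural to hope that the error term can be removed altogether. It cannot. For either sampling scheme, let $\Err(n,m,\alpha)$ be the supremum of $\PP[Y_{n+1}\notin\Ch_{\alpha,n,B}(X_{n+1})]$ over all fixed $B$ and all distributions and algorithms satisfying Assumptions~\ref{a:iid} and~\ref{a:sym}.

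\begin{theorem}\label{thm:lower}
The following hold for either sampling scheme.
\begin{enumerate}[label=(\roman*),nosep]
\item $\Err(n,1,\alpha)\ge1/4$ for all $n\ge2$ and $\alpha\in[1/N,1)$.
\item For every $K\ge1$ there is $c_K>0$ such that, whenever $1\le m\le c_Kn$, some $\alpha\ge c_Kn^{-2/3}m^{-1/3}$ satisfies $\Err(n,m,\alpha)\ge K\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof sketch]
An aggregation function that knows $B$ can count the models it was not given, and so learns how often the held-out point was drawn. When $m=1$, it can therefore rank the training points by how often they were drawn, and compute the sign of this ranking relative to the order of the features. We use this sign to make the test residual the larger one in every comparison, with probability approaching at least $1/4$. When $m\ge2$ the counts are noisy, and the construction works on a subpopulation of about $(n/m)^{1/3}$ points. Appendix~\ref{app:lower} gives the construction.
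\end{proof}

In particular, no constant factor in place of $2$ gives a guarantee for all $m$. Taking $K=3$ and combining with Theorem~\ref{thm:all}, we find absolute constants $c,C>0$ such that
\[
\frac{c}{n^{2/3}m^{1/3}}\ \le\ \sup_\alpha\big\{\Err(n,m,\alpha)-2\alpha\big\}\ \le\ \frac{C\log^2n}{n^{2/3}m^{1/3}}\qquad(2\le m\le cn).
\]

Finally, Theorems~\ref{thm:exact} and~\ref{thm:all} use no special property of absolute residuals. If $\widehat c_{\setminus i}$ is any score built symmetrically from the bags that omit $i$, by a rule that does not depend on $i$, the same proofs apply to the set
\[
\Big\{y:\ \sum_{i=1}^n\ind\big[\widehat c_{\setminus i}(x,y)>\widehat c_{\setminus i}(X_i,Y_i)\big]<(1-\alpha)(n+1)\Big\}.
\]

\section{Conclusion}

With the ordinary bootstrap, the J+aB keeps its $1-2\alpha$ guarantee for any number of models chosen in advance. With small resamples, fixing $B$ has a real cost, whose worst-case order we have determined up to a factor of $\log^2n$. Two questions remain open. We do not know the smallest ratio $m/n$ at which the exact guarantee holds; for subsampling with $m=n/2$, we prove it only up to an error of $2(1+\log n)/(m-1)$. Also, our counterexamples for $m\ge2$ use levels $\alpha$ that shrink with $n$, so the exact guarantee might hold for each fixed $\alpha$ once $n$ is large.

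\begin{thebibliography}{10}

\bibitem[Barber et~al.(2021)]{Barber}
R.~F. Barber, E.~J. Cand\`es, A.~Ramdas, and R.~J. Tibshirani.
Predictive inference with the jackknife+.
\emph{Annals of Statistics}, 49(1):486--507, 2021.

\bibitem[Bian and Barber(2023)]{Bian}
M.~Bian and R.~F. Barber.
Training-conditional coverage for distribution-free predictive inference.
\emph{Electronic Journal of Statistics}, 17:2044--2066, 2023.

\bibitem[Gasparin(2026)]{Gasparin}
M.~Gasparin.
Jackknife+: new insights, extensions and merging.
arXiv:2612.13491, 2026.

\bibitem[Glauber(1963)]{Glauber}
R.~J. Glauber.
Coherent and incoherent states of the radiation field.
\emph{Physical Review}, 131:2766--2788, 1963.

\bibitem[Gupta et~al.(2022)]{Gupta}
C.~Gupta, A.~K. Kuchibhotla, and A.~Ramdas.
Nested conformal prediction and quantile out-of-bag ensemble methods.
\emph{Pattern Recognition}, 127:108496, 2022.

\bibitem[Kim et~al.(2020)]{Kim}
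B.~Kim, C.~Xu, and R.~F. Barber.
Predictive inference is free with the jackknife+-after-bootstrap.
\emph{Advances in Neural Information Processing Systems}, 33:4138--4149, 2020. arXiv:2002.09025.

\bibitem[Lov\'asz(1979)]{Lovasz}
L.~Lov\'asz.
On the Shannon capacity of a graph.
\emph{IEEE Transactions on Information Theory}, 25(1):1--7, 1979.

\bibitem[Soloff et~al.(2024)]{Soloff}
J.~A. Soloff, R.~F. Barber, and R.~Willett.
Bagging provides assumption-free stability.
\emph{Journal of Machine Learning Research}, 25, 2024. arXiv:2301.12600.

\bibitem[Wang(2024)]{Wang}
R.~Wang.
Testing with p*-values: Between p-values, mid p-values, and e-values.
\emph{Bernoulli}, 30(2):1313--1346, 2024.

\bibitem[Wang et~al.(2023)]{WWN}
Y.~Wang, H.~Wu, and D.~Nettleton.
Stability of random forests and coverage of random-forest prediction intervals.
\emph{Advances in Neural Information Processing Systems}, 36, 2023. arXiv:2310.18814.

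\end{thebibliography}

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thelemma}{S\arabic{lemma}}

\section{Proof of Theorem~\ref{thm:exact}}\label{app:exact}

\subsection{Reduction to pairwise comparisons}\label{app:reduction}

This subsection applies to every $m$. Fix data points $z_1,\dots,z_N$. A \emph{bag} is now an ordered $m$-tuple from $[N]$, with distinct entries if we sample without replacement. Let $\Omega_u$ be the set of bags that omit $u$, let $\Omega=\bigcup_u\Omega_u$, and let $M=|\Omega_u|$. Under $\PP_u$, we draw $B$ independent uniform bags from $\Omega_u$. This is a run of the J+aB with $z_u$ as the test point.

For $u\ne v$, the \emph{view} $V_{uv}=V_{vu}$ is the multiset of drawn bags that omit both $u$ and $v$. It has the same law under $\PP_u$ and $\PP_v$: it consists of $\Bin(B,1-p)$ independent uniform elements of $\Omega_u\cap\Omega_v$. Expectations of functions of the view refer to this common law.

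The view determines an aggregated model. Let $W_{uv}$ indicate that this model has a strictly larger absolute residual at $z_u$ than at $z_v$, so that $W_{uv}+W_{vu}\le1$. Define
\[
f_u=\ind\Big[\sum_{v\ne u}W_{uv}\ge N-k\Big],\qquad
F_{uv}=\EE_u[f_u\mid V_{uv}],\qquad
\rho=\frac1N\sum_{u=1}^N\EE_uf_u .
\]
If the test response lies above or below the interval \eqref{eq:interval}, then its residual exceeds $R_v$ for at least $N-k$ training indices $v$, and so $f_u=1$. Moreover, $\EE_uf_u$ is the same function of $z_u$ and the unordered remaining points for every $u$. Substituting the random data and using exchangeability gives
\[
\PP\big[Y_{n+1}\notin\Ch_{\alpha,n,B}(X_{n+1})\big]\le\EE\rho .
\]
It therefore suffices to bound $\rho$ for fixed data. The next lemma adapts the counting step of \citet{Barber}. All sums over $u\neq v$ are over ordered pairs.

\begin{lemma}\label{lem:count}
$\displaystyle\sum_{u\ne v}\EE\min\{F_{uv},F_{vu}\}\le2(k-1)N\rho$.
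\end{lemma}

\begin{proof}
By definition, $f_u\sum_{v\ne u}(1-W_{uv})\le(k-1)f_u$. Take expectations, condition each summand on its view, and sum over $u$:
\[
\sum_{u\ne v}\EE\big[F_{uv}(1-W_{uv})\big]\le(k-1)N\rho .
\]
Since $W_{uv}+W_{vu}\le1$, we have $F_{uv}(1-W_{uv})+F_{vu}(1-W_{vu})\ge\min\{F_{uv},F_{vu}\}$. Summing over ordered pairs proves the claim.
\end{proof}

\subsection{A substitute for the random partition}

The \emph{out-of-bag set} of a bag is the set of indices in $[N]$ that it omits. For $1\le j\le N-1$, define $w_j$ so that $Mw_j$ bags have a given out-of-bag set of size $j$. Then $\sum_{A\ni u}w_{|A|}=1$ for every $u$, where $A$ ranges over nonempty proper subsets of $[N]$.

\begin{lemma}\label{lem:weights}
Under the conditions of Theorem~\ref{thm:exact}, $w_j\ge w_{N-j}$ for all $1\le j\le N/2$.
\end{lemma}

\begin{proof}
Without replacement, only $w_{N-m}$ is nonzero, and $N-m\le N/2$ because $2m\ge n+1$.

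With replacement, $Mw_j=\Surj(m,N-j)$, where $\Surj(m,a)$ counts the surjections $[m]\to[a]$. List the fibers of a surjection in order, writing each fiber in increasing order. This gives a permutation of $[m]$ together with a choice of $m-a$ of its ascents, namely the adjacent pairs that lie within a fiber. The correspondence is a bijection, so
\[
\Surj(m,a)=\sum_{\sigma}\binom{\operatorname{asc}(\sigma)}{m-a},
\]
where $\operatorname{asc}(\sigma)\le m-1$ is the number of ascents of the permutation $\sigma$. Put $s=m-(N-j)$ and $s'=m-j$. Since $m\ge N-1$, we have $0\le s\le s'$ and $s+s'\ge m-1$. For $r\le m-1$ we thus have $r-s'\le s\le s'$, so $\binom r{s}\ge\binom r{s'}$ by symmetry and unimodality. Hence $\Surj(m,N-j)\ge\Surj(m,j)$.
\end{proof}

\begin{lemma}\label{lem:vectors}
Suppose that $w_j\ge w_{N-j}$ for all $1\le j\le N/2$. Then there are vectors $(\xi_S)_{S\in\Omega}$ and a unit vector $e$ in a Euclidean space such that
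\begin{enumerate}[label=(\alph*),nosep]
\item $\ip{\xi_S}{\xi_{S'}}\ge0$ for all $S,S'$;
\item $\ip{\xi_S}{\xi_{S'}}=\ind[S=S']/M$ whenever $S,S'\in\Omega_u$ for some $u$;
\item $\sum_{S\in\Omega_u}\xi_S=e$ for every $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first build a matrix indexed by the nonempty proper subsets of $[N]$. For $j\le N/2$, let $I_j$ be the identity on the $j$-sets. Let $D_j$ be the adjacency matrix of the Kneser graph, in which two $j$-sets are adjacent when they are disjoint. Extend both matrices by zero. The least eigenvalue of the Kneser graph is $-\binom{N-j-1}{j-1}$ \citep[proof of Theorem 13]{Lovasz}.

Put $w_j'=w_j-w_{N-j}$ for $j<N/2$, and $w'_{N/2}=w_{N/2}$ if $N$ is even. With $\delta_A$ denoting a coordinate vector, define
\[
\Gamma=\sum_{|A|>N/2}w_{|A|}(\delta_A+\delta_{A^c})(\delta_A+\delta_{A^c})^\top+\sum_{1\le j\le N/2}w'_j\left(I_j+\binom{N-j-1}{j-1}^{-1}D_j\right).
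\]
Every summand is positive semidefinite and entrywise nonnegative. Also $\Gamma_{AA}=w_{|A|}$, and $\Gamma_{AA'}=0$ when $A\ne A'$ intersect. We claim that
\begin{equation}\label{eq:rows}
\sum_{A'\ni v}\Gamma_{AA'}=w_{|A|}\qquad\text{for all $A$ and $v$.}
\end{equation}
If $v\in A$, only $A'=A$ contributes. If $v\notin A$ and $|A|>N/2$, only $A'=A^c$ contributes. If $v\notin A$ and $|A|=j\le N/2$, exactly $\binom{N-j-1}{j-1}$ sets of size $j$ contain $v$ and are disjoint from $A$. They contribute $w'_j$ in total, and when $j<N/2$ the set $A^c$ contributes a further $w_{N-j}$. This proves \eqref{eq:rows}.

Choose vectors $\eta_A$ with Gram matrix $\Gamma$, and put $e_v=\sum_{A\ni v}\eta_A$. By \eqref{eq:rows}, $e_u-e_v$ is orthogonal to every $\eta_A$, and hence is zero. The common vector $e$ satisfies $\|e\|^2=\sum_{A\ni v}w_{|A|}=1$.

It remains to pass from sets to bags. Let $\Omega(A)$ be the set of bags with out-of-bag set $A$, and let $t_A=|\Omega(A)|=Mw_{|A|}$. If $t_A=0$, then $\eta_A=0$. For $S\in\Omega(A)$, set
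\[
\xi_S=\frac{\eta_A}{t_A}\ \oplus\ \frac1{\sqrt M}\Big(\delta_S-\frac1{t_A}\sum_{S'\in\Omega(A)}\delta_{S'}\Big),
\]
where the second component lies in an orthogonal copy of $\RR^\Omega$. If $S,S'\in\Omega(A)$, then
\[
\ip{\xi_S}{\xi_{S'}}=\frac{w_{|A|}}{t_A^2}+\frac{\ind[S=S']-1/t_A}{M}=\frac{\ind[S=S']}{M}.
\]
If $S\in\Omega(A)$ and $S'\in\Omega(A')$ with $A\ne A'$, the inner product is $\Gamma_{AA'}/(t_At_{A'})$. This gives (a) and (b). Finally, $\sum_{S\in\Omega(A)}\xi_S=\eta_A$, which gives (c).
\end{proof}

\subsection{Completing the proof}

Lemmas~\ref{lem:weights} and~\ref{lem:vectors} supply the vectors $\xi_S$. Define
\[
y_u=\sum_{S_1,\dots,S_B\in\Omega_u}f_u(S_1,\dots,S_B)\ \xi_{S_1}\otimes\dots\otimes\xi_{S_B}.
\]
By (b) and (c), $\ip{\xi_S}{e}=1/M$ for all $S\in\Omega$, and
\[
\|y_u\|^2=\ip{y_u}{e^{\otimes B}}=\EE_uf_u .
\]

Fix $u\ne v$. By (a) and (c), the function $(S,S')\mapsto\ip{\xi_S}{\xi_{S'}}$ on $\Omega_u\times\Omega_v$ is a probability mass function with uniform marginals. By (b), if a pair has positive mass and either member lies in $\Omega_u\cap\Omega_v$, then the two members are equal. Drawing $B$ independent pairs therefore couples $\PP_u$ and $\PP_v$ so that the two runs have the same view $V_{uv}$. Under this coupling,
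\[
\ip{y_u}{y_v}=\EE[f_uf_v]=\EE\big[\EE[f_uf_v\mid V_{uv}]\big]\le\EE\min\{F_{uv},F_{vu}\}.
\]
By Cauchy--Schwarz and Lemma~\ref{lem:count},
\[
(N\rho)^2=\Big\langle\sum_uy_u,\,e^{\otimes B}\Big\rangle^2\le\Big\|\sum_uy_u\Big\|^2\le N\rho+2(k-1)N\rho .
\]
Thus $\rho\le(2k-1)/N$, as required. \qed

\section{Proof of Theorem~\ref{thm:all}}\label{app:all}

We keep the notation of Appendix~\ref{app:reduction}. Since $\min\{a,b\}\ge ab$ on $[0,1]^2$ and $\sum_{u\ne v}\EE[F_{uv}-\rho]=0$, Lemma~\ref{lem:count} gives
\begin{equation}\label{eq:start}
Nn\rho^2+\sum_{u\ne v}\EE\big[(F_{uv}-\rho)(F_{vu}-\rho)\big]\le2(k-1)N\rho\le2\alpha nN\rho .
\end{equation}
We will bound the sum on the left from below.

\subsection{An operator inequality}

Let $M_1=pM$ be the number of bags in $\Omega_u$ that contain a given $v\ne u$. Attach to each bag a copy of the complex Hilbert space $\ell^2(\{0,1,2,\dots\})$, called its \emph{mode}. Let $\Hcal_u$ and $\Hcal$ be the tensor products of the modes in $\Omega_u$ and in $\Omega$, respectively. An element of $\Hcal_u$ is a square-summable function of a count vector, which records how many times each bag in $\Omega_u$ occurs.

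For $\zeta\in\CC$, define a unit vector (a coherent state) in a single mode by
\[
e_\zeta(j)=e^{-|\zeta|^2/(2M_1)}\frac{(\zeta/\sqrt{M_1})^j}{\sqrt{j!}},\qquad j\ge0 .
\]
Direct calculation gives
\begin{equation}\label{eq:coherent}
|\ip{e_\zeta}{e_{\zeta'}}|=e^{-|\zeta-\zeta'|^2/(2M_1)},\qquad
e_\zeta^{\otimes M_1}=e^{-|\zeta|^2/2}\sum_{h\ge0}\frac{\zeta^h}{\sqrt{h!}}\,b_h .
\end{equation}
Here $b_h$ is the square root of the multinomial mass function for $h$ trials and $M_1$ equally likely cells. The $b_h$ are orthonormal.

On $\Hcal_u$, let $\Pi_{v,\zeta}$ be the orthogonal projection that projects onto $e_\zeta$ in every mode whose bag contains $v$, and acts as the identity in all other modes. For fixed $\zeta$ these $n$ projections commute, so
\[
\Pi_\zeta=\Id-\prod_{v\ne u}(\Id-\Pi_{v,\zeta})
\]
is a projection with $\Pi_{v,\zeta}\preceq\Pi_\zeta\preceq\sum_{v'}\Pi_{v',\zeta}$. Let $d\zeta$ denote area measure divided by $\pi$, and write $|I|=\int_Id\zeta$. For a Borel set $I\subseteq\CC$, put
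\[
P_{v,I}=\int_I\Pi_{v,\zeta}\,d\zeta,\qquad G_I=\sum_{v\ne u}P_{v,I},\qquad T_I=\int_I\Pi_\zeta\,d\zeta,\qquad
\omega_I(h)=\int_Ie^{-|\zeta|^2}\frac{|\zeta|^{2h}}{h!}\,d\zeta .
\]
Polar coordinates show that $\omega_\CC(h)=1$. By \eqref{eq:coherent}, they also show that $P_{v,\CC}$ is the projection onto the closed span of the $b_h$, tensored with the identity. Consequently,
\begin{equation}\label{eq:basic}
\|P_{v,I}\|\le1,\qquad 0\preceq T_I\preceq G_I,\qquad\|T_I\|\le|I| .
\end{equation}
By symmetry, none of these norms depends on $u$. We add a superscript $u$ only where it is needed.

\begin{lemma}\label{lem:operator}
Let $h_{uv}=B-|V_{uv}|$. For every Borel set $I\subseteq\CC$,
\[
\sum_{u\ne v}\EE\big[(F_{uv}-\rho)(F_{vu}-\rho)\,\omega_I(h_{uv})\big]\ge-\|T_I\|\,N\rho .
\]
\end{lemma}

\begin{proof}
Since $\varphi$ is symmetric, $f_u$ depends only on the count vector $\nu$ of the bags. Define $\psi_u\in\Hcal_u$ by $\psi_u(\nu)=(f_u(\nu)-\rho)\sqrt{\PP_u[\nu]}$. Then $\sum_u\|\psi_u\|^2=N\rho(1-\rho)$.

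Fix $\zeta$. Let $\iota_u:\Hcal_u\to\Hcal$ be the isometry that appends $e_\zeta$ in every mode outside $\Omega_u$. For $\psi\in\Hcal_u$, let $C_{uv}\psi$ be its partial inner product with $e_\zeta^{\otimes M_1}$ over the modes in $\Omega_u\setminus\Omega_v$. This is a function of the counts in $\Omega_u\cap\Omega_v$, that is, of the view. By construction,
\begin{equation}\label{eq:contract}
\ip{\iota_u\psi}{\iota_v\psi'}=\ip{C_{uv}\psi}{C_{vu}\psi'},\qquad C_{uv}=C_{uv}\Pi^u_{v,\zeta}=C_{uv}\Pi^u_\zeta .
\end{equation}
Given the view $V$, the other $h=B-|V|$ bags are independent and uniform on $\Omega_u\setminus\Omega_v$ under $\PP_u$. Their counts thus have mass function $b_h^2$, and \eqref{eq:coherent} gives
\[
(C_{uv}\psi_u)(V)=e^{-|\zeta|^2/2}\,\frac{\bar\zeta^{\,h}}{\sqrt{h!}}\,\sqrt{\PP[V]}\,\big(F_{uv}(V)-\rho\big).
\]
Put $\chi_u=\iota_u\Pi^u_\zeta\psi_u$. By \eqref{eq:contract},
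\[
\sum_{u\ne v}\EE\Big[(F_{uv}-\rho)(F_{vu}-\rho)\,e^{-|\zeta|^2}\frac{|\zeta|^{2h_{uv}}}{h_{uv}!}\Big]
=\Big\|\sum_u\chi_u\Big\|^2-\sum_u\|\chi_u\|^2\ge-\sum_u\ip{\psi_u}{\Pi^u_\zeta\psi_u}.
\]
Integrating over $\zeta\in I$ completes the proof.
\end{proof}

From now on we take $u=N$, so that $v$ ranges over $[n]$.

\subsection{The explicit bound}

For any $v,v'\in[n]$, at least $\beta M_1$ bags contain both. So \eqref{eq:coherent} gives $\|\Pi_{v,\zeta}\Pi_{v',\zeta'}\|\le e^{-\beta|\zeta-\zeta'|^2/2}$. The projection $\Pi_\zeta$ is the sum of the $n$ mutually orthogonal projections $Q_v=\Pi_{v,\zeta}\prod_{v'<v}(\Id-\Pi_{v',\zeta})$, and $\sum_v\|Q_v\psi\|\le\sqrt n\|\psi\|$. Expanding both $\Pi_\zeta$ and $\Pi_{\zeta'}$ in this way yields
\begin{equation}\label{eq:kernel}
\|\Pi_\zeta\Pi_{\zeta'}\|\le\min\big\{1,\ ne^{-\beta|\zeta-\zeta'|^2/2}\big\}.
\end{equation}
We have $T_I=\Lambda^*\Lambda$, where $\Lambda\psi=(\Pi_\zeta\psi)_{\zeta\in I}\in L^2(I;\Hcal_N)$. Hence $\|T_I\|=\|\Lambda\Lambda^*\|$, and $\Lambda\Lambda^*$ is the integral operator with kernel $\Pi_\zeta\Pi_{\zeta'}$. Schur's test and \eqref{eq:kernel} give
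\[
\|T_\CC\|\le\int_0^\infty\min\{1,ne^{-\beta s/2}\}\,ds=\frac{2(1+\log n)}\beta .
\]
Lemma~\ref{lem:operator} with $I=\CC$ and \eqref{eq:start} imply $\rho\le2\alpha+\|T_\CC\|/n$. This is the first bound in Theorem~\ref{thm:all}.

\subsection{The cube-root bound}

By enlarging $C$, we may assume that $n$ exceeds any given absolute constant. Set
\[
m_0=\min\{m,\lfloor n/100\rfloor\},\qquad q=\frac{m_0}n,\qquad t=\lceil q^{-1/3}\rceil,\qquad g=2e^2t,\qquad\Delta=240\,t\log n .
\]
Then $m_0\ge2$, $p\le200q$, $t\le2q^{-1/3}$ and $tq\le1/4$. Let $H_I$ be the spectral projection of $G_I$ onto $[g,\infty)$.

\begin{lemma}\label{lem:orth}
If $|I|,|I'|\le n^4$ and $\operatorname{dist}(I,I')\ge\Delta$, then $\|H_IH_{I'}\|\le4n^{-2}$.
\end{lemma}

\begin{proof}
We first show that if $U,U'\subseteq[n]$ each have at least $2t$ elements, then
\begin{equation}\label{eq:meet}
\text{at least $M_1/(800t)$ bags in $\Omega_N$ meet both $U$ and $U'$.}
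\end{equation}
Choose disjoint $t$-element subsets of $U$ and $U'$. Under either sampling scheme, the probability that exactly one of the first $m_0$ entries of a bag falls in each subset is at least
\[
m_0(m_0-1)(t/n)^2(1-2tq)\ge\frac{t^2q^2}4\ge\frac q{4t}\ge\frac p{800t}.
\]
Here the factor $1-2tq$ comes from a union bound over the other $m_0-2$ entries. This proves \eqref{eq:meet}.

Let $\ell=\lceil2t\log n\rceil\le3t\log n$. Expand
\[
G_I^\ell=\sum_{v_1,\dots,v_\ell}P_{v_1,I}\cdots P_{v_\ell,I}=A+Z,
\]
where $A$ collects the words $(v_1,\dots,v_\ell)$ with fewer than $2t$ distinct letters and $Z$ collects the others. By \eqref{eq:basic}, $\|A\|\le n^{2t}(2t)^\ell\le(2et)^\ell$. Decompose $G_{I'}^\ell=A'+Z'$ in the same way.

The operator $ZZ'^*$ is a sum of integrals of products
\[
\Pi_{v_1,\zeta_1}\cdots\Pi_{v_\ell,\zeta_\ell}\,\Pi_{v'_\ell,\zeta'_\ell}\cdots\Pi_{v'_1,\zeta'_1},\qquad\zeta_i\in I,\quad\zeta'_i\in I'.
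\]
Each product is a tensor product of contractions, one for each mode. Consider a mode whose bag meets both $\{v_i\}$ and $\{v'_i\}$. Its contraction is a product of rank-one projections, in which one with parameter in $I$ is adjacent to one with parameter in $I'$. By \eqref{eq:coherent}, its norm is at most $e^{-\Delta^2/(2M_1)}$. By \eqref{eq:meet}, the whole product has norm at most $e^{-\Delta^2/(1600t)}=e^{-36t\log^2n}$. Summing and integrating,
\[
\|ZZ'^*\|\le n^{10\ell}e^{-36t\log^2n}\le e^{-6t\log^2n}\le n^{-2}.
\]

Let $D$ be the function $x\mapsto x^{-\ell}\ind[x\ge g]$ applied to $G_I$, and define $D'$ similarly. Then $H_I=DA+DZ$ and $\|D\|\le g^{-\ell}\le1$. Hence $\|DA\|\le e^{-\ell}\le n^{-2}$ and $\|DZ\|\le2$, and likewise for the primed operators. The lemma now follows from
\[
H_IH_{I'}=(DA)H_{I'}+(DZ)(D'A')^*+D(ZZ'^*)D'. \qedhere
\]
\end{proof}

Let $\lambda=Bp$ and $w=\log n$, and consider the annulus $\Acal=\{\zeta:\ ||\zeta|-\sqrt\lambda|\le w\}$.

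\begin{lemma}\label{lem:annulus}
$\|T_\Acal\|\le C_0\,t\log^2n$ for an absolute constant $C_0$.
\end{lemma}

\begin{proof}
Consider the part of $\Acal$ where $|\operatorname{Im}\zeta|\ge|\operatorname{Re}\zeta|$. There $|\zeta|$ changes at rate at least $1/\sqrt2$ along vertical lines, so each vertical line meets this part in length at most $4\sqrt2\,w$. Cut the part into vertical strips of width $\Delta$, allowing empty strips. Each has measure at most $2w\Delta$.

Separate the strips into even and odd ones. Within each parity, group the strips into blocks of $2^J$ consecutive ones, where $J=\lceil2\log_2n\rceil$, and separate the blocks into even and odd ones. Treat the rest of $\Acal$ in the same way with horizontal strips. This divides $\Acal$ into eight classes. Within a class, distinct strips are at distance at least $\Delta$, and distinct blocks are at distance at least $n^2$. Each block has measure at most $2^{J+1}w\Delta\le n^4$.

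We first treat a single block by repeated halving. Let $a_j$ be the supremum of $\|T_I\|$ over unions $I$ of $2^j$ consecutive strips within a block. By \eqref{eq:basic}, $a_0\le2w\Delta$. For a unit vector $\psi$ and such an $I$, the inequality $T_I\preceq G_I$ gives
\[
\|T_I^{1/2}\psi\|\le\|T_I^{1/2}H_I\psi\|+\|T_I^{1/2}(\Id-H_I)\psi\|\le\sqrt{a_j}\,\|H_I\psi\|+\sqrt g .
\]
Let $I,I'$ be the two halves of a union of $2^{j+1}$ consecutive strips. Orthogonal projections satisfy $\|H+H'\|\le1+\|HH'\|$, so Lemma~\ref{lem:orth} gives $\|H_I\psi\|^2+\|H_{I'}\psi\|^2\le1+4n^{-2}$. Since $T_{I\cup I'}=T_I+T_{I'}$, the triangle inequality in $\RR^2$ yields
\[
\sqrt{a_{j+1}}\le\sqrt{(1+4n^{-2})a_j}+\sqrt{2g}.
\]
Therefore $a_J\le(1+4n^{-2})^J\big(\sqrt{2w\Delta}+J\sqrt{2g}\big)^2=O(t\log^2n)$.

Now let $I$ be a whole class, and recall that $\|T_I\|$ is the norm of the integral operator with kernel $\Pi_\zeta\Pi_{\zeta'}$. Keeping only the pairs $\zeta,\zeta'$ in a common block gives a direct sum of norm at most $a_J$. For the other pairs we use Schur's test, \eqref{eq:kernel} and the bound $\beta\ge n^{-2}$, which holds because $m\ge2$. They contribute at most
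\[
\int_{n^4}^\infty ne^{-s/(2n^2)}\,ds=2n^3e^{-n^2/2}\le1 .
\]
Thus $\|T_\Acal\|\le8(a_J+1)$.
\end{proof}

It remains to show that little is lost by restricting to $\Acal$. We have $h_{uv}\sim\Bin(B,p)$. Given $h_{uv}$, let $\Xi$ have the Gamma distribution with shape $h_{uv}+1$ and scale $1$. In polar coordinates,
\[
\EE[1-\omega_\Acal(h_{uv})]=\PP\big[|\sqrt\Xi-\sqrt\lambda|>w\big].
\]
For $s<1$,
\[
\EE e^{s\Xi}=\frac1{1-s}\Big(1+\frac{ps}{1-s}\Big)^B\le\frac1{1-s}\exp\Big(\frac{\lambda s}{1-s}\Big).
\]
For the upper tail, apply Chernoff's bound with $1-s=(\sqrt\lambda+1)/(\sqrt\lambda+w)$, using $\lambda\le(\sqrt\lambda+1)^2$. The lower tail is empty unless $\sqrt\lambda>w$, and in that case we take $1-s=\sqrt\lambda/(\sqrt\lambda-w)$. Together these give
\[
\EE[1-\omega_\Acal(h_{uv})]\le we^{-(w-1)^2}+e^{-w^2}\le N^{-2}.
\]
Since $|F_{uv}-\rho|\le1$, Lemma~\ref{lem:operator} and \eqref{eq:start} imply
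\[
Nn\rho^2\le2\alpha nN\rho+\|T_\Acal\|N\rho+1 .
\]
If $\rho\ge1/N$, dividing by $Nn\rho$ gives $\rho\le2\alpha+(\|T_\Acal\|+1)/n$. If $\rho<1/N$, that inequality is immediate. Lemma~\ref{lem:annulus} and $t=O\big((n/\min\{m,n\})^{1/3}\big)$ give the second bound in Theorem~\ref{thm:all}. \qed

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

\subsection{The construction}

Let $X$ be uniform on $[0,1]$ and let $Y=0$. Fix $\tau\in(0,1]$, and call a point \emph{special} if its feature is at most $\tau$. If exactly one of the $m$ entries of a bag is special, the feature of that entry is the \emph{mark} of the bag. Other bags have no mark.

Suppose there are $\ell$ special training points, and let $i$ be one of them. Let $a_\ell$ be the probability that a bag has mark $X_i$, and let $\gamma_\ell$ be the probability that it contains $i$ but has no mark. Given that one entry equals $i$, each other entry is special with probability at most $\ell/n$. Hence
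\begin{equation}\label{eq:marks}
a_\ell\ge\frac mn\Big(1-\frac{(m-1)\ell}n\Big),\qquad\gamma_\ell\le\frac mn\cdot\frac{(m-1)\ell}n .
\end{equation}

Fix a Borel isomorphism from $\RR\times(\RR\cup\{\text{no mark}\})$ to $\RR$. The base algorithm $\Rcal$ returns the function that maps $x$ to the code of the pair consisting of $x$ and the mark of the bag.

The aggregation function $\varphi$ decodes its inputs. It recovers $x$, the number $b$ of inputs, and the distinct marks $x_1,\dots,x_s$ with their multiplicities $d_1,\dots,d_s$. It returns $0$ on the empty list, on lists whose entries do not share the same $x$, and when $s\ge n$. Otherwise it computes
\[
\widehat d=B-b-B\gamma_{s+1},\qquad
\sigma(x)=\sign\Big[\prod_{j<j'}(x_j-x_{j'})(d_j-d_{j'})\prod_j(x-x_j)(\widehat d-d_j)\Big],
\]
and returns
\[
\begin{cases}
0&\text{if }x>\tau,\\
4&\text{if }x\le\tau\text{ and }\sigma(x)\ne1,\\
2+x&\text{if }x\le\tau,\ \sigma(x)=1,\text{ and }\#\{j:x_j<x\}\text{ is odd},\\
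2-x&\text{if }x\le\tau,\ \sigma(x)=1,\text{ and }\#\{j:x_j<x\}\text{ is even}.
\end{cases}
\]
Both maps satisfy Assumption~\ref{a:sym}. The aggregated predictions on $[0,1]$ are nonnegative, so $R_i=\muh_{\varphi\setminus i}(X_i)$. Say that the test point \emph{beats} $i$ if $\muh_{\varphi\setminus i}(X_{n+1})>\muh_{\varphi\setminus i}(X_i)$. If it beats all but at most $k-1$ training points, then the lower endpoint of \eqref{eq:interval} is positive and coverage fails.

\subsection{The comparisons}

Condition on the features, which are almost surely distinct. Suppose that the test point is special and that there are $\ell\ge2$ special training points. We let $B\to\infty$, with $m<n$ and $a_\ell>0$.

For special $i$, let $D_i$ count the bags with mark $X_i$, and let $E_i$ count the unmarked bags that contain $i$. With probability tending to one, every $D_i$ is positive and every training point is omitted by some bag. We work on this event. The test point then beats every non-special point, since the two predictions are at least $1$ and equal to $0$, respectively.

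If $i$ is special, every bag with another mark omits $i$. In computing $\muh_{\varphi\setminus i}$, the function $\varphi$ therefore sees the pairs $(X_j,D_j)$ for all special $j\ne i$, and its value of $\widehat d$ is
\[
\widehat d_i=D_i+E_i-B\gamma_\ell .
\]
Call $i$ \emph{bad} if $(\widehat d_i-D_j)(D_i-D_j)\le0$ for some special $j\ne i$. Define
\[
\sigma_*=\sign\prod_{j<j'}(X_j-X_{j'})(D_j-D_{j'}),\qquad r=\#\{j:X_j<X_{n+1}\},
\]
where, here and below, $j$ and $j'$ range over the special training points.

\begin{lemma}\label{lem:parity}
If $\sigma_*=1$ and $r$ is even, then the test point beats every special $i$ that is not bad.
\end{lemma}

\begin{proof}
Let $\sigma$ be the sign function used in $\muh_{\varphi\setminus i}$. Since $i$ is not bad, $\sigma(X_i)=\sigma_*=1$, so the prediction at $X_i$ is at most $3$. Let $s_0$ and $s_1$ be the numbers of $j\ne i$ with $X_j<X_i$ and with $X_j<X_{n+1}$, respectively. Then $\sigma(X_{n+1})=(-1)^{s_1-s_0}$. If $s_1-s_0$ is odd, the prediction at $X_{n+1}$ is $4$, and we are done.

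Otherwise $s_0$ and $s_1$ have the same parity, and we use that $r=s_1+\ind[X_i<X_{n+1}]$ is even. If both are odd, then $X_i<X_{n+1}$, and the predictions are $2+X_{n+1}>2+X_i$. If both are even, then $X_i>X_{n+1}$, and the predictions are $2-X_{n+1}>2-X_i$.
\end{proof}

Given the features, the counts $D_j$ are exchangeable, and the probability of a tie tends to zero. Swapping two counts reverses $\sigma_*$, so $\PP[\sigma_*=1]\to1/2$. Given only $\ell$ and that the test point is special, $r$ is uniform on $\{0,\dots,\ell\}$. Under this conditioning we therefore have
\begin{equation}\label{eq:quarter}
\liminf_{B\to\infty}\PP[\sigma_*=1\text{ and $r$ is even}]\ge\tfrac14 .
\end{equation}

Next we count bad points. If $i$ is bad, then $|E_i-B\gamma_\ell|\ge|D_i-D_j|$ for some $j\ne i$. By the multinomial central limit theorem, the pair $(D_i-D_j,\ E_i-B\gamma_\ell)/\sqrt{Ba_\ell}$ converges to a centered normal vector. Its coordinates are uncorrelated, with variances $2$ and $\kappa^2\le\gamma_\ell/a_\ell$. The probability of the inequality thus tends to $\frac2\pi\arctan(\kappa/\sqrt2)\le\kappa/2$. Hence
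\begin{equation}\label{eq:bad}
\limsup_{B\to\infty}\EE[\text{number of bad points}]\le\tfrac12\ell^2\sqrt{\gamma_\ell/a_\ell}.
\end{equation}

\subsection{Choice of parameters}

For part (i), take $m=1$ and $\tau=1$. Every point is special, $a_n=1/n$ and $\gamma_n=0$. By \eqref{eq:bad}, there are no bad points with probability tending to one. Lemma~\ref{lem:parity} and \eqref{eq:quarter} give $\Err(n,1,\alpha)\ge1/4$.

For part (ii), set
\[
\delta=\frac1{16K},\qquad\varepsilon=\Big(\frac\delta{200}\Big)^{2/3},\qquad L=\varepsilon\Big(\frac nm\Big)^{1/3},\qquad\tau=\frac Ln,\qquad\alpha=\frac{\lfloor\delta L\rfloor+1}N .
\]
Choose $c_K\le\delta\varepsilon/2$ so small that $m\le c_Kn$ implies $L\ge16K$. Then $k-1=\lfloor\delta L\rfloor$ and
\[
c_Kn^{-2/3}m^{-1/3}\le\frac{\delta L}{2n}\le\alpha\le\frac{2\delta L}n=\frac L{8Kn}.
\]
The test point is special with probability $L/n$. Independently, $\ell\sim\Bin(n,L/n)$, and Chebyshev's inequality shows that $2\le\ell\le2L$ with probability at least $3/4$.

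For such $\ell$ we have $m\ell/n\le1/2$, so \eqref{eq:marks} gives $a_\ell>0$ and $\gamma_\ell/a_\ell\le2m\ell/n$. The right side of \eqref{eq:bad} is then at most
\[
(2L)^{5/2}\sqrt{m/n}=2^{5/2}\varepsilon^{3/2}L\le\frac{\delta L}{32}.
\]
By Markov's inequality, the probability that there are more than $\delta L$ bad points has limit superior at most $1/32$. Combining this with Lemma~\ref{lem:parity} and \eqref{eq:quarter},
\[
\Err(n,m,\alpha)\ge\frac Ln\cdot\frac34\Big(\frac14-\frac1{32}\Big)>\frac L{8n}\ge K\alpha .
\]
This completes the proof. \qed

\end{document}
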